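\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{A}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mZ}{\mathbb{Z}}

\title[Smallest braid quotients with prescribed branching order]{The smallest quotients of surface braid groups with prescribed branching order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite quotient of the pure braid group $\mathsf{P}_2(\Sigma_b)$, $b\geq 2$, in which the loop around the diagonal has order $n\geq 2$. We prove that $|G|\geq n^{2b+1}$ in every genus when $n$ is prime, and in every genus $b\geq 3\log_2 n$ when $n$ is arbitrary. In these cases the groups attaining the bound are exactly the extra-special groups of order $n^{2b+1}$ and their analogues over $\mZ_n$. Sharp lower bounds for the signature of diagonal double Kodaira fibrations of a given type follow.
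\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{Kodaira fibration} is a holomorphic submersion of a compact complex surface onto a curve, whose fibres are connected and vary in moduli. Causin and Polizzi \cite{CP21} obtained surfaces with two such fibrations as Galois covers
\[
\mathbf{f}\colon S\longrightarrow \Sigma_b\times\Sigma_b
\]
branched along the diagonal $\Delta$, where $\Sigma_b$ is a curve of genus $b\geq 2$. A cover with group $G$ and branching order $n\geq2$ corresponds to an epimorphism
\[
\varphi\colon \mathsf{P}_2(\Sigma_b)=\pi_1(\Sigma_b\times\Sigma_b-\Delta)\longrightarrow G
\]
sending the loop $A_{12}$ around $\Delta$ to an element $z$ of order $n$. Following \cite{Pol22}, the list of the images of the standard generators is called a \emph{diagonal double Kodaira structure of type} $(b,n)$ on $G$. Once the type is fixed, the signature of $S$ is proportional to $|G|$, so it is natural to ask for the smallest group of each type.

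Polizzi and Sabatino \cite{PS22} proved that $|G|\geq 32$, that only the two extra-special groups attain this value, and that they do so with type $(2,2)$. With the help of a computer, they later classified the groups of order at most $64$ \cite{PS24} and at most $127$ \cite{PS25}. All of these have type $(2,2)$, so $|G|\geq 128$ for every other type.

Here we give a bound which is sharp in both $b$ and $n$. Call a finite group $G$ \emph{$n$-extra-special} if $Z(G)=[G,G]$ is cyclic of order $n$ and $G/Z(G)$ is a free $\mZ_n$-module. For $n$ prime these are the usual extra-special groups, and for every $n$ the Heisenberg groups over $\mZ_n$ are examples.

\begin{A}[see Propositions \ref{prop:existence}, \ref{prop:normal}, \ref{prop:nilpotent}, \ref{prop:solvable} and Theorems \ref{thm:large}, \ref{thm:prime}]
Let $b,n\geq 2$.
\begin{itemize}
\item[$\boldsymbol{(1)}$] Every $n$-extra-special group of order $n^{2b+1}$ admits a strong diagonal double Kodaira structure of type $(b,n)$.
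\item[$\boldsymbol{(2)}$] Let $G$ be a finite group with a diagonal double Kodaira structure of type $(b,n)$, and assume at least one of the following:
\begin{itemize}
\item[$(a)$] $n$ is prime;
\item[$(b)$] $b\geq 3\log_2 n$;
\item[$(c)$] $G$ is nilpotent and $4\nmid n$;
\item[$(d)$] $\langle z\rangle$ is normal in $G$.
\end{itemize}
Then
\[
|G|\geq n^{2b+1},
\]
and if equality holds then $G$ is $n$-extra-special.
\item[$\boldsymbol{(3)}$] If a finite solvable group $G$ has a structure of type $(b,n)$ with $n$ squarefree, then $n^{2b+1}$ divides $|G|$.
\end{itemize}
\end{A}

Cases $(a)$ and $(b)$ put no restriction on $G$. They determine the smallest groups in all genera for each prime branching order, and in all but fewer than $3\log_2 n$ genera for each composite order $n$. We expect part $(2)$ to hold without any of the assumptions $(a)$--$(d)$, but we have not been able to prove this. The classification of finite simple groups enters only in case $(a)$ with $n$ odd and, through a cited theorem, in part $(3)$.

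Part $(1)$ should be compared with the structures on extra-special groups of order $p^{2b+1}$ found in \cite{CP21,Pol22} for $p\mid b+1$, and in \cite{PS22} for $b=p=2$. Our construction is a variant of theirs that needs no congruence. For the full braid group on two strands the congruence is necessary \cite{AMP26}. The smallest non-abelian quotients of full surface braid groups on at least five strands were determined by Tan \cite{Tan24}.

The main work lies in the lower bound. It is observed in \cite{PS25} that, for $b\geq 3$, the generators of the first two handles on one strand centralize a non-central element. We extend this to a chain of $2b$ subgroups of $G$. Each step of the chain either doubles a lower bound for the number of conjugates of $\langle z\rangle$ or, with few exceptions, has index at least $n$. For large primes this is not enough. There we pass to a monolithic quotient, as in \cite{PS22}, and bound the dimension of its representations from below.

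The paper is organized as follows. Section \ref{sec:prelim} contains the group-theoretical tools. Section \ref{sec:ddks} proves part $(1)$ and some general properties of structures. The lower bounds are established in Section \ref{sec:bounds}, and Section \ref{sec:geom} applies them to double Kodaira fibrations.

\medskip
\noindent\textbf{Notation and conventions.} We put $[x,y]=xyx^{-1}y^{-1}$, so that
\[
[gh,y]=g[h,y]g^{-1}\,[g,y].
\]
The order of $x$ is $o(x)$. For a $p$-group $H$, we write $\Phi(H)$ for the Frattini subgroup and $d(H)$ for the minimal number of generators. The group of crossed homomorphisms from $\Gamma$ to a $\Gamma$-module $M$ is $\operatorname{Der}(\Gamma,M)$. ``Structure'' always means ``diagonal double Kodaira structure''.

\section{Group-theoretical preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:union}
In any group, the union of $c$ distinct cyclic subgroups of order $n$ has at least $n\sqrt c$ elements.
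\end{lemma}

\begin{proof}
Let $J$ be a set of prime divisors of $n$, with complement $J'$. Let $c_J$ be the number of distinct Hall $J$-subgroups of our $c$ subgroups, and put $w_J=\prod_{p\in J}(1-1/p)\prod_{p\in J'}1/p$. In each of the $c$ subgroups, there are $nw_J$ elements whose $p$-part generates the Sylow $p$-subgroup exactly for $p\in J$. Such an element determines the Hall $J$-subgroup, so the union has at least $n\sum_J w_Jc_J$ elements. Since $c_J$ increases with $J$ and $1-1/p\geq 1/2$, the weighted average $\sum_J w_Jc_J$ is at least the unweighted one. The latter is at least $\sqrt c$, because $c_Jc_{J'}\geq c$.
\end{proof}

The next lemma is a version for normal subgroups of a theorem of Laffey \cite{Laf73}, cf.\ \cite{AZG}. The method of proof goes back to Thompson.

\begin{lemma}\label{lem:laffey}
Let $G$ be a finite $p$-group, with $p$ odd. If $G$ has a normal subgroup $H$ with $d(H)\geq d\geq1$, then it has a normal subgroup of exponent $p$ and order at least $p^d$.
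\end{lemma}

\begin{proof}
Choose $H$ minimal and put $\Phi=\Phi(H)$. Suppose that $[\Phi,H]\neq 1$, and let $M$ be a subgroup of index $p$ in $[\Phi,H]$ which is normal in $G$. Commutators give a bimultiplicative pairing $H\times\Phi\to[\Phi,H]/M$. Its left and right kernels $C$ and $E$ are normal in $G$, with $\Phi\subseteq C$ and $[H:C]=[\Phi:E]>1$.

Fix $h\in H$ and compute modulo $M$. The map $c\mapsto[c,h]$ is a homomorphism from $C$ to the abelian group $\Phi/M$. For $u=[c,h]$ we have
\[
1=[c,h^p]=u^p[h,u]^{p(p-1)/2}=u^p,
\]
so this homomorphism kills $\Phi(C)$. Hence $\Phi(C)\subseteq E$ and $[C:\Phi(C)]\geq[C:E]=[H:\Phi]$, against the minimality of $H$.

Therefore $\Phi\subseteq Z(H)$. Then $[H,H]$ has exponent dividing $p$, and $h\mapsto h^p$ is a homomorphism $H\to\Phi$. Its kernel is the required subgroup.
\end{proof}

We will use the classification of finite simple groups, their orders, and two facts on a simple group $T$ of Lie type over $\mathbb{F}_q$, $q=\ell^f$, with $\ell$ prime. Rank, Weyl group and Dynkin diagram always refer to the ambient algebraic group.
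\begin{itemize}
\item $\operatorname{Aut}(T)$ is generated by inner, diagonal, field and graph automorphisms. If $\ell\geq 5$, the inner-diagonal automorphisms have index at most $f\gamma$, where $\gamma$ is the number of symmetries of the Dynkin diagram \cite[Section 2.5]{GLS}.
\item If a prime $p\geq 5$ is different from $\ell$ and does not divide the order of the Weyl group $W$, then $T$ has abelian Sylow $p$-subgroups \cite[Theorem 4.10.2]{GLS}.
\end{itemize}
If $q\geq5$ is a power of a prime $\ell\geq5$, and the algebraic group has rank $l$ and dimension $\delta$, the order formulae give
\begin{equation}\label{eq:order}
|T|\geq 0.9\,q^{\delta}/\zeta,
\end{equation}
where $\zeta\leq l+1$ is the order of the centre of the simply connected finite group.

\begin{lemma}\label{lem:cfsg}
Let $p$ be an odd prime, and let $G$ be a group of order at most $p^{p+2}$ with non-abelian Sylow $p$-subgroups. Assume that $G$ has a unique minimal normal subgroup $T^k$, where $T$ is non-abelian simple and $p$ divides $|T|$. Then $p\geq5$, and $T$ is of Lie type in characteristic $p$, with $l\geq 2$ and $|T|>q^\delta/p$.
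\end{lemma}

\begin{proof}
If $p=3$ then $|G|\leq243$, so $G$ is $\mathsf{A}_5$, $\mathsf{S}_5$ or $\mathsf{PSL}(2,7)$, and its Sylow $3$-subgroups are cyclic. Thus $p\geq5$. Since $|T|^p\geq(4p)^p>p^{p+2}$, we have $k<p$. As $G$ embeds in $\operatorname{Aut}(T)\wr\mathsf{S}_k$, the Sylow $p$-subgroups of $\operatorname{Aut}(T)$ are non-abelian.

If $T$ is alternating, its degree is therefore at least $p^2$, and $T$ is too large. If $T$ is sporadic or the Tits group, then $p^3$ divides $|T|$, so $p\leq13$. The smallest candidates for $p=5,7,11,13$ are $HS$, $He$, $J_4$ and the Monster, and each has order greater than $p^{p+2}$.

Let $T$ be of Lie type in characteristic $\ell\neq p$. If $p$ divides $|W|$, then $l\geq p-1$ and $|T|>2^{p(p-1)}>p^{p+2}$. Otherwise $T$ has abelian Sylow $p$-subgroups, so $p$ divides both $[G:T^k]$ and $f$. Write $q=q_0^p$. By the order formulae, $p$ divides $q^m-1$ for some $m\geq1$ with $|T|\geq q^{m+1}/4$. Fermat's little theorem gives $q_0^m>p$, and $q\geq 2^p>4p$. Hence $|G|\geq p|T|>p^2q^m>p^{p+2}$, a contradiction.

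So $\ell=p$. If $l=1$ then $p\mid f$ and $|T|>p^{2p}$, so $l\geq2$. Since $\delta\geq l(l+2)$, inequality \eqref{eq:order} gives $|T|\geq p^{l(l+1)}$. Thus $l+1\leq(p+2)/2<0.9\,p$, and \eqref{eq:order} yields the last assertion.
\end{proof}

\begin{definition}
A \emph{triangular system} of length $m$ for an element $z$ of a group is a sequence of pairs $(x_i,y_i)$, $1\leq i\leq m$, of elements of the group such that
\[
[x_i,y_k]=1\quad(i<k),\qquad [x_i,y_i]=z^{-1}.
\]
We put $A_i=\langle x_1,\ldots,x_i\rangle$ and $B_i=\langle y_i,\ldots,y_m\rangle$, with $A_0=B_{m+1}=1$.
\end{definition}

Note that $A_i$ commutes with $B_{i+1}$, and that $y_ix_iy_i^{-1}=zx_i$.

\begin{lemma}\label{lem:subgroup}
If a group has a triangular system of length $m$ for $z$, then a subgroup $H$ of index $s$ containing $z$ has one of length at least $m-2(s-1)$.
\end{lemma}

\begin{proof}
Consider the orbit of the coset $H$ under $A_i$. It differs from the orbit under $A_{i-1}$ for at most $s-1$ indices $i$. For every other $i$ there is $g\in A_{i-1}$ with $x_ig\in H$. Likewise, for all but $s-1$ indices there is $h\in B_{i+1}$ with $y_ih\in H$. When both exist, $[x_ig,y_ih]=[x_i,y_i]$. These pairs $(x_ig,y_ih)$ form the required system.
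\end{proof}

Let $V$ be a vector space of dimension $d$ over an algebraically closed field. For non-zero $v\in V$ and $\lambda\in V^*$, consider the bilinear form
\[
\beta(a,c)=\lambda\big((ac-ca)v\big)
\]
on $\operatorname{End}(V)$. The functional $\beta(a,\cdot)$ depends only on $(av,\lambda a)$, which lies in a hyperplane of $V\oplus V^*$, and it vanishes for $a=1$. Therefore
\begin{equation}\label{eq:rank}
\operatorname{rank}\beta\leq 2d-2.
\end{equation}

\begin{lemma}\label{lem:pgl}
If $z\in\mathsf{PGL}(V)$ and $z^d\neq1$, then a triangular system for $z$ in $\mathsf{PGL}(V)$ has length $m\leq2d-1$.
\end{lemma}

\begin{proof}
Let $j$ be the first index such that $x_j$ does not commute with $z$, or $j=m+1$ if there is none. Lift all $x_i,y_i$ to $\mathsf{SL}(V)$, and put $a_i=x_i^d$ for $i<j$ and $a_i=[x_i^{-1},x_j]$ for $i>j$.

For $i<k$ the commutator $[x_i,y_k]$ is a scalar of order dividing $d$, so $a_i$ commutes with $y_k$ in $\mathsf{SL}(V)$. In $\mathsf{PGL}(V)$, the conjugate $y_ia_iy_i^{-1}$ equals $z^da_i$ for $i<j$, and $x_i^{-1}z^{-1}x_jzx_ix_j^{-1}$ for $i>j$. In both cases it differs from $a_i$. So, for general $v$ and $\lambda$, the matrix $(\beta(a_i,y_k))_{i,k\neq j}$ is triangular and invertible. Now \eqref{eq:rank} gives $m-1\leq 2d-2$.
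\end{proof}

\section{Diagonal double Kodaira structures}\label{sec:ddks}

We use the presentation of $\mathsf{P}_2(\Sigma_b)$ due to Gon\c{c}alves and Guaschi \cite{GG04}, as written out in \cite{PS22}. A structure on $G$ consists of the images $r_{1j},t_{1j},r_{2j},t_{2j}$ $(1\leq j\leq b)$ and $z$ of its generators. For $i=1,2$ put $K_i=\langle r_{i1},t_{i1},\ldots,r_{ib},t_{ib}\rangle$. These subgroups are normal and contain $z$, and the structure is \emph{strong} if $K_1=K_2=G$. Throughout, we write
\[
U=\langle z\rangle,\qquad N=\text{the normal closure of $U$ in $G$}.
\]
Since $G/N$ is a quotient of $\pi_1(\Sigma_b)\times\pi_1(\Sigma_b)$, we have $[K_1,K_2]\subseteq N$.

\begin{proposition}\label{prop:existence}
Every $n$-extra-special group $G$ of order $n^{2b+1}$ admits a strong structure of type $(b,n)$.
\end{proposition}

\begin{proof}
Let $z$ generate $Z(G)$. The rule $[u,v]=z^{(u,v)}$ defines a non-degenerate alternating form on $G/Z(G)\simeq\mZ_n^{2b}$. Choose a symplectic basis $e_j,f_j$, with $(e_j,f_k)=\delta_{jk}$. In a group of class $2$, the defining relations of a structure reduce to
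\begin{gather*}
\textstyle\sum_j(r_{1j},t_{1j})=\sum_j(r_{2j},t_{2j})=1,\\
(r_{1j},r_{2k})=(t_{1j},t_{2k})=0,\qquad (t_{1j},r_{2k})=-(r_{1j},t_{2k})=\delta_{jk},
\end{gather*}
see \cite{Pol22,PS22}. For $M\in\mathsf{GL}(b,\mZ_n)$, take lifts to $G$ of
\[
r_{1j}=e_j,\qquad t_{1j}=-\sum_k(M^{-1})_{jk}f_k,\qquad r_{2j}=\sum_kM_{kj}e_k,\qquad t_{2j}=-f_j.
\]
The second line of relations holds, and $K_1=K_2=G$. The first line reads $\operatorname{tr}M^{-1}=\operatorname{tr}M=-1$. This is satisfied by the companion matrix of the reciprocal polynomial $X^b+\cdots+X+1$.
\end{proof}

Now let $G$ be any finite group with a structure of type $(b,n)$. Besides the first surface relation, we need the following defining relations:
\begin{gather*}
[r_{1j},r_{2k}]=[r_{1j},t_{2k}]=[t_{1j},r_{2k}]=[t_{1j},t_{2k}]=1\qquad(j<k),\\
[r_{1j},r_{2j}]=1,\qquad [r_{1j},t_{2j}]=z^{-1},\qquad [t_{1j},r_{2j}]=t_{2j}^{-1}zt_{2j},\\
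[r_{1j},z]=[r_{2j}^{-1},z],\qquad [t_{1j},z]=[t_{2j}^{-1},z].
\end{gather*}
The last line says that
\begin{equation}\label{eq:cent}
r_{2j}r_{1j},\ t_{2j}t_{1j}\in C_G(z),\qquad\text{whence}\qquad G=K_1C_G(z)=K_2C_G(z).
\end{equation}
In particular $[t_{1j},r_{2j}]=t_{1j}zt_{1j}^{-1}$, that is, $[t_{1j}^{-1},r_{2j}]=z^{-1}$. Therefore
\begin{equation}\label{eq:system}
(x_{2j-1},y_{2j-1})=(r_{1j},t_{2j}),\qquad (x_{2j},y_{2j})=(t_{1j}^{-1},r_{2j})
\end{equation}
is a triangular system of length $2b$ for $z$, with $A_{2b}=K_1$ and $B_1=K_2$. From now on $x_i,y_i,A_i$ refer to this system.

\subsection{Changing the structure}
Write $r_j=r_{1j}$, $t_j=t_{1j}$ and $w_j=r_j^{-1}t_j^{-1}r_j$, and call $(r_j,t_j)$ the $j$-th \emph{handle}. The first surface relation is
\[
z=w_b\cdots w_1\,t_1\cdots t_b.
\]
Each of the following substitutions is an automorphism of the free group on the $r_j,t_j$ that fixes this word:
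\begin{itemize}
\item[(M1)] $r_j\mapsto t_j^{-1}r_j$;
\item[(M2)] $t_1\mapsto r_1t_1$;
\item[(M3)] $(r_j,t_j,r_{j+1},t_{j+1})\mapsto(r_{j+1},\ t_{j+1},\ t_{j+1}^{-1}r_jw_{j+1}^{-1},\ t_{j+1}^{-1}t_jt_{j+1})$;
\item[(M4)] $(r_j,t_j)\mapsto(s^{-1}r_j,\ s^{-1}t_js)$ for $j=1,2$ simultaneously, where $s=t_1t_2$.
\end{itemize}
Let $(p_1,p_2)$ be the base point of $\Sigma_b\times\Sigma_b-\Delta$. Our free group is $\pi_1(\Sigma_b-\{p_2\},p_1)$, and the word represents the boundary, passing through $p_1$, of a disc around $p_2$. By the Dehn--Nielsen theorem for surfaces with boundary \cite[Section 5.7]{ZVC}, any automorphism fixing the word is induced by a homeomorphism of $\Sigma_b$ which is the identity on the disc. It thus extends to an automorphism of $\mathsf{P}_2(\Sigma_b)$.

So these \emph{moves} and their inverses turn a structure into another one with the same $z$, $K_1$ and $K_2$. By (M3) and its inverse, a handle can be carried unchanged to any position, altering only the handles that it passes.

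\begin{lemma}\label{lem:moves}
If a subgroup $H$ does not contain $K_1$, then after suitable moves $r_1,r_b\notin H$.
\end{lemma}

\begin{proof}
Carry a handle not contained in $H$ to position $1$. Suppose that all the other handles now lie in $H$. Using (M2) and then the inverse of (M1), if necessary, we may assume $t_1\notin H$ and $t_1^{-1}r_1\notin H$. After (M4), neither $r_1$ nor $r_2$ is in $H$. So in any case we may assume that a second handle is not contained in $H$. Carry it to position $b$, and apply (M1) to the handles $1$ and $b$ if needed.
\end{proof}

\subsection{Modules and crossed homomorphisms}

\begin{lemma}\label{lem:module}
Let $V\neq0$ be a finite-dimensional $G$-module over a field, and put $I=(z-1)V$.
\begin{itemize}
\item[$\boldsymbol{(1)}$] If $I$ is not $G$-invariant, then $\dim V\geq2b+1$.
\item[$\boldsymbol{(2)}$] If $I=V$, then $\dim V\geq 2b$.
\end{itemize}
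\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Put $g=x_1$ and $h=y_{2b}$. In case $(1)$, the stabilizer of $I$ contains $C_G(z)$, so by \eqref{eq:cent} and Lemma \ref{lem:moves} we may assume that neither $g$ nor $h$ preserves $I$. In case $(2)$, neither $g$ nor $h$ is a scalar, since $z$ acts non-trivially.

Consider the matrix of $\beta$ with rows $x_i,gx_i$ and columns $y_i,hy_i$, for $1\leq i\leq 2b$. It is block triangular, with $2\times2$ blocks. The operator $x_iy_i-y_ix_i=(z^{-1}-1)y_ix_i$ has image $I$; let $u$ be its value at $v$. The $i$-th diagonal block has the form
\[
\begin{pmatrix}\lambda(u)&\lambda(u'')\\ \lambda(u')&\lambda(u''')\end{pmatrix},
\]
where the four vectors do not depend on $\lambda$. For $1<i<2b$ we have $u'=gu$ and $u''=hu$. For $i=1$ and $i=2b$ these equalities hold modulo $I$, by the Leibniz rule applied to $x_1^2$ and $y_{2b}^2$. If $u'$ and $u''$ are not multiples of $u$, the determinant is non-zero for a general $\lambda$ killing $u$.

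In case $(1)$, for general $v$ we have $u',u''\notin I$ for every $i$. So the matrix has rank $4b$ for general $v$ and $\lambda$. In case $(2)$, $u$ is a general vector of $V$, so the blocks with $1<i<2b$ are invertible and the other two are non-zero. The rank is then at least $4b-2$. In both cases we conclude by \eqref{eq:rank}.
\end{proof}

The next lemma says that the Fox derivatives with values in $N$ descend to $K_1$.

\begin{lemma}\label{lem:fox}
Assume that $N$ is abelian.
\begin{itemize}
\item[$\boldsymbol{(1)}$] Every map $\{x_1,\ldots,x_{2b}\}\to N$ extends to a crossed homomorphism $K_1\to N$, which vanishes on $K_1\cap Z(G)$.
\item[$\boldsymbol{(2)}$] Suppose that $N$ has prime exponent $p$ and has a hyperplane containing no non-zero $K_1$-submodule. Put $C=C_{K_1}(N)$ and $\Gamma=K_1/C$. Then
\[
|\operatorname{Hom}(C,\mZ_p)|\geq|N|^{2b}/|\operatorname{Der}(\Gamma,N)|.
\]
\end{itemize}
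\end{lemma}

\begin{proof}
The map $g\mapsto[g,y_i]$ is a crossed homomorphism $K_1\to N$. It vanishes on $K_1\cap Z(G)$ and on $x_1,\ldots,x_{i-1}$, and it sends $x_i$ to $z^{-1}$. The ring $\mZ[K_2]$ acts on $N$ by $K_1$-endomorphisms, and by \eqref{eq:cent} it carries $z$ to every element of $N$. So $(1)$ follows by solving a triangular linear system.

Restriction maps $\operatorname{Der}(K_1,N)$, which has order $|N|^{2b}$, to $\operatorname{Hom}_{K_1}(C,N)$, with kernel $\operatorname{Der}(\Gamma,N)$. Reduction modulo the hyperplane embeds $\operatorname{Hom}_{K_1}(C,N)$ in $\operatorname{Hom}(C,\mZ_p)$. This proves $(2)$.
\end{proof}

\section{Structures on groups of order at most $n^{2b+1}$}\label{sec:bounds}

In this section $G$ is a finite group with a structure of type $(b,n)$.

\subsection{The case $U$ normal}

We will use twice the following elementary fact. If $\gamma\equiv1\pmod p$, and $\gamma\equiv1\pmod4$ in case $4\mid p^a$, then $s\mapsto\gamma s+1$ permutes $\mZ_{p^a}$ cyclically.

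\begin{proposition}\label{prop:normal}
If $U$ is normal in $G$, then $n^{2b+1}$ divides $|G|$. If moreover $|G|=n^{2b+1}$, then $G$ is $n$-extra-special.
\end{proposition}

\begin{proof}
Reading \eqref{eq:system} backwards, with the $x_i$ and $y_i$ exchanged, gives a triangular system for $z^{-1}$. So the estimates for $|K_1|$ below also hold for $|K_2|$. Put $Y=K_1\cap K_2$, so that $|G|=|K_2|\,[K_1:Y]$.

Let $p^a>1$ be the exact power of a prime $p$ dividing $n$. Identify the Sylow $p$-subgroup of $U$ with $R=\mZ_{p^a}$, on which $G$ acts by a character $\chi_p$. By Lemma \ref{lem:fox} there is a crossed homomorphism $\partial\colon K_1\to R^{2b}$ sending the $x_i$ to the standard basis vectors $\epsilon_i$. Thus $K_1$ acts on $R^{2b}$, and on all its quotient modules, by the affine maps $u\mapsto\chi_p(g)u+\partial g$.

If $\chi_p$ is trivial, then $\partial$ is a surjective homomorphism that kills the Sylow $p$-subgroup of $U$. So $p^{a(2b+1)}$ divides $|K_1|$, and likewise $|K_2|$.

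Assume that $\chi_p$ is not trivial, and let $c<a$ be maximal with $\chi_p\equiv1\pmod{p^c}$. By \eqref{eq:cent} there is $x=x_j$ such that $\gamma=\chi_p(x)$ satisfies $(\gamma-1)R=p^cR$. We claim that \emph{$K_1$ is transitive on every quotient $M$ of $R^{2b}/R\epsilon_j$}. Indeed, $x$ acts on $M$ as multiplication by $\gamma$, so $[x,x_i]$ acts as translation by $(\gamma-1)\epsilon_i$. Hence all translations by $p^cM$ occur, while on $M/p^cM$ the $x_i$ act as translations by generators.

First take $M=R^{2b}/R\epsilon_j$. The stabilizer of $0$ has index $p^{a(2b-1)}$. It contains $x$, and also the subgroup of $U$ of order $p^c$, which is central in $G$ and acts trivially on $R^{2b}$. Thus
\[
p^{a(2b-1)+c}\,\mu\ \text{ divides }|K_1|,\text{ and likewise }|K_2|,
\]
where $\mu=p^a$ if $p^c>2$, $\mu=2$ if $p^c=2$, and $\mu=1$ if $c=0$. Here we used that $\mu$ divides the length of the orbit of $0\in R^{2b}$ under $x$.

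Next take a quotient $M\simeq R^{2b-2}$ in which $\epsilon_j$ and $\partial z$ vanish. Then $U$ acts trivially on $M$. Since $[Y,K_1]\subseteq U$, an element of $Y$ acts by a map $u\mapsto\alpha u+w$ commuting with $K_1$. Commutation with $x$ gives $p^cw=0$, and then commutation with all the $x_i$ gives $\alpha=1$. So $Y\subseteq\ker\chi_p$, and both $Y$ and $x$ fix $0\in M/p^{a-c}M$. Therefore
\[
p^{(a-c)(2b-2)}\,o(\gamma)\ \text{ divides }[K_1:Y].
\]

When $p=2$, the number $o(\gamma)$ is even. It follows that the exponent of $p$ in $|G|$ exceeds $a(2b+1)$ by at least
\[
a(2b-4)\ \text{ if }c=0,\qquad (a-1)(2b-4)+1\ \text{ if }p^c=2,\qquad (a-c)(2b-3)\ \text{ if }p^c>2.
\]
This proves the divisibility.

Suppose now that $|G|=n^{2b+1}$ and that $z$ is not central. Let $p$ be the smallest prime with $\chi_p$ non-trivial. The last display forces $c=0$, so $o(\gamma)$ has a prime factor $\ell$ dividing $p-1$. Either $\ell\nmid n$ or $\chi_\ell$ is trivial, so the $\ell$-part of $n^{2b+1}$ divides $|K_2|$. But $\ell$ also divides $[K_1:Y]$, a contradiction.

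Hence $z$ is central, and $K_1=K_2=G$ by the trivial-character case. Then $[G,G]=U$, and $g\mapsto([g,y_i])_i$ induces an isomorphism $G/U\to U^{2b}$. In particular $Z(G)=U$, and $G$ is $n$-extra-special.
\end{proof}

\subsection{The case of large genus}

In this subsection we assume that $U$ is \emph{not} normal. The group $G$ acts on the conjugates of $U$, and we write $g\cdot U=gUg^{-1}$. Put
\[
S_i=\{[a,y_i] \mid a\in A_i\}.
\]
Since $A_{i-1}$ centralizes $y_i$, the set $S_i$ is stable under conjugation by $A_{i-1}$, and $|S_i|\leq[A_i:A_{i-1}]$. Therefore
\begin{equation}\label{eq:chain}
|G|\geq|S_1|\cdots|S_{2b}|.
\end{equation}

Call the index $i$ \emph{regular} if $x_i^{-1}\cdot U\in A_{i-1}\cdot U$, and \emph{irregular} otherwise. Let $e_i$ be the number of irregular indices in $\{1,\ldots,i\}$, and put $e=e_{2b}$ and $E=e_1+\cdots+e_{2b}$.

\begin{lemma}\label{lem:greedy}
After suitable moves, the index $1$ is irregular and
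\[
E\geq e(2b+1-e),\qquad E\geq 2b(e+2)/3.
\]
\end{lemma}

\begin{proof}
Suppose that the first $j-1$ handles have been chosen, and put $A=A_{2j-2}$. Look for $k\geq j$ such that
\[
r_k^{-1}\cdot U\notin A\cdot U\qquad\text{or}\qquad t_k\cdot U\notin\langle A,r_k\rangle\cdot U.
\]
If there is one, carry the $k$-th handle to position $j$, and apply (M1) to it in case the first condition fails. The index $2j-1$ is then irregular. If there is none, all indices greater than $2j-2$ are regular, and we stop. We cannot stop at $j=1$, since then $K_1$, and hence $G$, would normalize $U$.

In the end, the $k$-th irregular index is at most $2k-1$. So $E\geq\sum_{k=1}^e(2b+2-2k)=e(2b+1-e)$. This exceeds $2b(e+2)/3$ by $(e-1)(4b/3-e)$, which proves the second inequality for $e\leq b$. If $e=b+u$ with $u>0$, then $e_i\geq\max(\lceil i/2\rceil,\,e-2b+i)$, and so
\[
E\geq b(b+1)+u^2=\frac{2b(e+2)}3+\Big(u-\frac b3\Big)^2+\frac{b(2b-3)}9. \qedhere
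\]
\end{proof}

We assume from now on that these moves have been made, so that $e_i\geq1$ for all $i\geq1$.

\begin{lemma}\label{lem:doubling}
The set $O_i=A_{i-1}\cdot U\,\cup\,A_{i-1}x_i^{-1}\cdot U$ has at least $2^{e_i}$ elements. Consequently $|S_i|\geq1+2^{e_i}$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $i$, with $O_0=\{U\}$ and $e_0=0$. Since $O_{i-1}\subseteq A_{i-1}\cdot U$, there is nothing to prove when $i$ is regular. When $i$ is irregular the two orbits forming $O_i$ are disjoint, and it suffices to show that the second one has at least $|O_{i-1}|$ elements. Let $i\in\{2j-1,2j\}$ and put $A=A_{2j-2}$, $\rho=r_{2j}$, $\tau=t_{2j}$. Both $\rho$ and $\tau$ centralize $A$.

Let $i=2j-1$. As $r_{1j}$ commutes with $\rho$, \eqref{eq:cent} gives $x_i^{-1}\cdot U=\rho\cdot U$. So the second orbit is $\rho A\cdot U$, which has the same size as the first.

Let $i=2j$. By \eqref{eq:cent} we have $x_i^{-1}\cdot U=\tau^{-1}\cdot U$. Since $r_{1j}^{-1}\tau^{-1}=\tau^{-1}r_{1j}^{-1}z^{-1}$, the second orbit contains
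\[
A\tau^{-1}\cdot U\ \cup\ Ar_{1j}^{-1}\tau^{-1}\cdot U=\tau^{-1}\cdot O_{i-1}.
\]

Finally, $S_i$ contains $1$, $[x_i,y_i]=z^{-1}$ and $[x_i^{-1},y_i]=x_i^{-1}zx_i$. Being stable under $A_{i-1}$, it contains a generator of every member of $O_i$.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\omega$ be the number of primes dividing $n$. There are integers $m_i$, one for each regular index, such that $\prod m_i\geq n^{2b-e-1}$ and $m_i=n$ with at most $\omega$ exceptions. Moreover:
\begin{itemize}
\item[$\boldsymbol{(1)}$] $|S_i|\geq 3m_i/2$;
\item[$\boldsymbol{(2)}$] if $m_i=n$, then $S_i$ contains at least $2^{e_i}$ conjugates of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
For regular $i$, choose $g\in A_{i-1}$ such that $\xi_i=x_ig$ normalizes $U$, say $\xi_iz\xi_i^{-1}=z^{\gamma_i}$. We have $[\xi_i,y_i]=z^{-1}$. The elements $\xi_k$ with $k\leq i$ act by conjugation on the coset $\{z^{-s}y_i\mid s\in\mZ_n\}$, through the affine maps
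\[
s\mapsto\gamma_ks\quad(k<i),\qquad s\mapsto\gamma_is+1.
\]
The orbit of $0$ under the group they generate gives a subset $X_i$ of $S_i\cap U$. Put $m_i=|X_i|$.

Let $p^a>1$ be the exact power of a prime $p$ dividing $n$. Let $k$ be the first regular index, if there is one, with $\gamma_k\not\equiv1$ modulo $p$ (modulo $4$, if $4\mid p^a$). For regular $i\neq k$, the affine group is transitive on $\mZ_{p^a}$. Indeed, if $i<k$ or $k$ does not exist, the map $s\mapsto\gamma_is+1$ is already transitive. If $i>k$, a commutator acts as translation by $\gamma_k-1$, which generates $\mZ_{p^a}$ for $p$ odd and $2\mZ_{2^a}$ for $p=2$; and the orbit contains both $0$ and $1$. So $p^a$ divides $m_i$ for all regular $i$ but at most one. This gives the first assertions.

By Lemma \ref{lem:doubling}, the orbit $A_{i-1}\cdot U=O_i$ has at least $2^{e_i}\geq2$ elements, and $(2)$ follows. For $(1)$, choose $g\in A_{i-1}$ with $U'=g\cdot U\neq U$. The orbit $X_i$ maps, with fibres of equal size, onto a subset of $U/(U\cap U')$ with at least two points. So at most half of $X_i$ lies in $U'$, and $X_i\cup gX_ig^{-1}\subseteq S_i$ has at least $3m_i/2$ elements.
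\end{proof}

\begin{proposition}\label{prop:nonnormal}
If $U$ is not normal, then $|G|>n^{2b+1}$ in each of the following cases:
\begin{itemize}
\item[$\boldsymbol{(1)}$] $b\geq3\log_2n$;
\item[$\boldsymbol{(2)}$] $n=2$, or $n$ is an odd prime with $n\leq2b-3$.
\end{itemize}
\end{proposition}

\begin{proof}
$\boldsymbol{(1)}$ Put $L=\log_2n$, so that $\omega\leq L\leq b/3$. For irregular $i$ we have $\log_2|S_i|>e_i$, and these $e_i$ are $1,\ldots,e$. For regular $i$ with $m_i=n$, Lemmas \ref{lem:regular} and \ref{lem:union} give $\log_2|S_i|\geq\log_2m_i+e_i/2$. For the at most $\omega$ other regular indices,
\[
\log_2|S_i|\geq\log_2m_i+\frac12\geq\log_2m_i+\frac{e_i}2-\frac{e-1}2.
\]
By \eqref{eq:chain}, Lemma \ref{lem:greedy} and $e\leq2b$, we obtain
\begin{align*}
\log_2|G|-(2b+1)L&>\frac E2+\frac{e(e+1)}4-\frac{\omega(e-1)}2-(e+2)L\\
&\geq\frac{b(e-1)}2+\frac{e(3-e)}4\ \geq\ \frac e2\ >0.
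\end{align*}

$\boldsymbol{(2)}$ Lemma \ref{lem:doubling} gives $|G|\geq3^{2b}$, which settles $n=2$. Let $n=p$ be odd, and put $\kappa=5/3$ if $p=3$ and $\kappa=9/5$ otherwise. For all $k\geq1$ we have
\[
1+2^k\geq\tfrac32\kappa^k,\qquad 1+(p-1)2^k\geq p(2-1/p)^k\geq p\kappa^k.
\]
The first inequality is checked directly for $k\leq3$ and follows from $(10/9)^4>3/2$ for $k\geq4$; the second comes from convexity. Moreover $\frac32\kappa^{2b}\geq\frac32\kappa^{p+3}>p^3$: this is checked for $p=3,5$, and $(9/5)^p/p^3$ increases for $p\geq5$. The three preceding lemmas now give
\[
|G|\geq p^{2b-e-1}\left(\tfrac32\right)^e\kappa^E\geq p^{2b-e-1}\left(\tfrac32\kappa^{2b}\right)^{(e+2)/3}>p^{2b+1}. \qedhere
\]
\end{proof}

Dropping the assumption on $U$ and using Proposition \ref{prop:normal}, we get

\begin{theorem}\label{thm:large}
If $b\geq3\log_2n$ or $n=2$, then $|G|\geq n^{2b+1}$, and equality implies that $G$ is $n$-extra-special.
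\end{theorem}

\subsection{The case $n$ prime}

\begin{lemma}\label{lem:abelian}
Assume that $N$ is a minimal normal subgroup of order $p^s$, with $p$ prime and $s\geq2$. Then $|G|$ is a proper multiple of $p^{2b+1}$.
\end{lemma}

\begin{proof}
Put $C=C_{K_1}(N)$ and $\Gamma=K_1/C$. By \eqref{eq:cent} the $\Gamma$-module $N$ is generated by $z$, so $\Gamma\neq1$. It is semisimple by Clifford's theorem. Its isotypic components are preserved by $K_2$, so it is a sum of copies of a single simple module, which is faithful. The dual of a cyclic semisimple module is cyclic, hence $N$ has a hyperplane as in Lemma \ref{lem:fox}.

Aschbacher and Guralnick \cite{AG84} proved that $|H^1(\Gamma,W)|<|W|$ for every faithful simple $\mathbb{F}_p\Gamma$-module $W$. So $|\operatorname{Der}(\Gamma,N)|\leq p^{2s-1}$, and by Lemma \ref{lem:fox} the order of $C$ is divisible by $p^{(2b-2)s+1}$. The exponent is at least $4b-3\geq2b+1$, and $C\neq G$.
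\end{proof}

\begin{lemma}\label{lem:nonabelian}
Assume that $n=p$ is prime, and that $N$ is non-abelian and is the unique minimal normal subgroup of $G$. Then $|G|>p^{2b+1}$.
\end{lemma}

\begin{proof}
Suppose that $|G|\leq p^{2b+1}$. By Proposition \ref{prop:nonnormal}, $p$ is odd and $p\geq2b-1$. In particular $|G|\leq p^{p+2}$ and $p\nmid2b-2$.

The boundary of a tubular neighbourhood of $\Delta$ is a circle bundle over $\Sigma_b$ with Euler number $2-2b$. In its fundamental group the fibre is central, and its $(2b-2)$-th power is a product of commutators. Hence $z\in[C,C]\cap Z(C)$, where $C=C_G(z)$. By transfer, $[C,C]\cap Z(C)$ has order prime to $p$ when $C$ has abelian Sylow $p$-subgroups \cite[Theorem 5.3]{Is08}. So the Sylow $p$-subgroups of $G$ are non-abelian.

By Lemma \ref{lem:cfsg}, $p\geq5$ and $N=T^k$, where $T$ is of Lie type over $\mathbb{F}_{p^f}$ and of rank $l\geq2$. Moreover $|T|>p^{f\delta-1}$, so
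\begin{equation}\label{eq:b-large}
2b\geq k(f\delta-1).
\end{equation}
The group of inner-diagonal automorphisms of $T$ embeds in $\mathsf{PGL}(d,\overline{\mathbb{F}}_p)$, with $d$ as in the following table. As before, $\gamma$ is the number of diagram symmetries.
\[
\begin{array}{c|cccccccccc}
 &A_l&B_l\,(l\geq3)&C_l&D_4&D_l\,(l\geq5)&G_2&F_4&E_6&E_7&E_8\\ \hline
\delta&l^2+2l&2l^2+l&2l^2+l&28&2l^2-l&14&52&78&133&248\\
d&l+1&2l+1&2l&8&2l&7&26&27&56&248\\
\gamma&2&1&1&6&2&1&1&2&1&1
\end{array}
\]
By \eqref{eq:b-large} we have $p\geq\delta-2$, and the table shows that $p\nmid d$.

Choose a factor of $N$ in which $z$ has a non-trivial component. Let $H$ consist of the elements of $G$ that normalize this factor and induce on it an inner-diagonal automorphism. Then $z\in H$ and $[G:H]\leq kf\gamma$. Lemmas \ref{lem:subgroup} and \ref{lem:pgl} give $2b-2(kf\gamma-1)\leq2d-1$. Together with \eqref{eq:b-large}, this yields
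\[
kf(\delta-1-2\gamma)\leq2d-3.
\]
By the table, either $kf=1$ and the diagram is $A_2$, $G_2$, $F_4$ or $E_8$, or $kf=2$ and the diagram is $E_8$. In all these cases $D=kf\delta$ is even, and \eqref{eq:order} gives $|N|\geq0.3\,p^D>p^{D-1}$.

Let $\mathfrak g$ be the space of fixed points, in the Lie algebra of the adjoint group, of the Frobenius map defining $T$. It has dimension $f\delta$ over $\mathbb{F}_p$, and $\operatorname{Aut}(T)$ acts on it $\mathbb{F}_p$-linearly. In the cases at hand the adjoint module of $T$ is simple and non-trivial. So $G\subseteq\operatorname{Aut}(T)\wr\mathsf{S}_k$ acts on $V=\mathfrak g^k$, and $V$ has no non-zero quotient on which $N$ acts trivially.

Since $z$ has order $p$, the subspace $I=(z-1)V$ is proper. It is not $G$-invariant, for otherwise $N$ would act trivially on $V/I$. Lemma \ref{lem:module} gives $D\geq2b+1$, hence $D\geq2b+2$ by parity. Thus $|N|>p^{2b+1}$, a contradiction.
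\end{proof}

\begin{theorem}\label{thm:prime}
If $n=p$ is prime, then $|G|\geq p^{2b+1}$, and equality implies that $G$ is extra-special.
\end{theorem}

\begin{proof}
Suppose that $|G|\leq p^{2b+1}$, and let $\bar G$ be a quotient of smallest order in which $z$ is non-trivial. It has a structure of type $(b,p)$, and the image $\bar N$ of $N$ is its unique minimal normal subgroup. By Lemmas \ref{lem:abelian} and \ref{lem:nonabelian}, $\bar N$ has order $p$. Proposition \ref{prop:normal} now shows that $G=\bar G$ is extra-special of order $p^{2b+1}$.
\end{proof}

\subsection{The case $G$ nilpotent or solvable}

\begin{proposition}\label{prop:nilpotent}
If $G$ is nilpotent and $4\nmid n$, then $|G|\geq n^{2b+1}$, and equality implies that $G$ is $n$-extra-special.
\end{proposition}

\begin{proof}
The group $G$ is the product of its Sylow subgroups, and the case $n=2$ is known. So we may assume that $G$ is a $p$-group with $p$ odd. We use induction on $|G|$. By Proposition \ref{prop:normal}, it is enough to prove $|G|>n^{2b+1}$ when $N$ is not cyclic.

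In this case $G$ has a quotient in which $N$ becomes elementary abelian of order $p^2$. Apply Lemma \ref{lem:fox} to this quotient. The group $\Gamma$ has order $p$, so $|\operatorname{Der}(\Gamma,N)|\leq p^2$, and any line other than the fixed one is a suitable hyperplane. Taking the preimage of $C$, we obtain a normal subgroup $H$ of $G$ with $d(H)\geq4b-2\geq2b+2$.

By Lemma \ref{lem:laffey}, $G$ has a normal subgroup $M$ of exponent $p$ and order at least $p^{2b+2}$. The image of $z$ in $G/M$ has order at least $n/p$. Hence $|G/M|\geq(n/p)^{2b+1}$, by induction if $n>p$ and trivially if $n=p$. Therefore $|G|>n^{2b+1}$.
\end{proof}

\begin{proposition}\label{prop:solvable}
If $G$ is solvable, then $p^{2b+1}$ divides $|G|$ for every prime $p$ dividing $n$.
\end{proposition}

\begin{proof}
Replace $G$ by a smallest quotient in which $p$ divides $o(z)$. Every non-trivial normal subgroup then contains the $p$-part $w$ of $z$. So $G$ has a unique minimal normal subgroup $M$, and its Fitting subgroup $F$ is a $p$-group. If $z=w$ then $N=M$, and we apply Proposition \ref{prop:normal} or Lemma \ref{lem:abelian}.

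Otherwise the $p'$-part of $z$ is non-trivial, and it does not centralize $F$, because $C_G(F)\subseteq F$. By coprime action, $z$ acts non-trivially on some factor $V$, lying below $F$, of a chief series through $M$ and $F$. Since $V$ is simple, Lemma \ref{lem:module} gives $\dim V\geq2b$. If $V$ lies above $M$, we are done. If $V=M$, then $z$ fixes $w$, so $(z-1)V\neq V$ and the same lemma gives $\dim V\geq2b+1$.
\end{proof}

\section{Geometrical application: diagonal double Kodaira fibrations}\label{sec:geom}

A structure of type $(b,n)$ on $G$ defines, for any complex structure on $\Sigma_b$, a $G$-cover $\mathbf{f}\colon S\to\Sigma_b\times\Sigma_b$ branched with order $n$ along $\Delta$. The Stein factorizations of the two projections are Kodaira fibrations, and they form the associated \emph{diagonal double Kodaira fibration}. By \cite{CP21,Pol22},
\[
\sigma(S)=\frac13\,|G|\,(2b-2)\Big(1-\frac1{n^2}\Big).
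\]
When the structure is strong, both bases have genus $b$ and both fibres have genus $g$, where $2g-2=|G|(2b-1-1/n)$. The Main Theorem therefore translates as follows.

\begin{theorem}
Let $b,n\geq2$ and put $\sigma_{b,n}=\frac23(b-1)\,n^{2b-1}(n^2-1)$.
\begin{itemize}
\item[$\boldsymbol{(1)}$] For every curve $\Sigma_b$ of genus $b$ there is a diagonal double Kodaira fibration $S\to\Sigma_b\times\Sigma_b$ of type $(b,n)$ with
\[
\sigma(S)=\sigma_{b,n},\qquad 2g-2=n^{2b}\big((2b-1)n-1\big).
\]
\item[$\boldsymbol{(2)}$] If $n$ is prime or $b\geq3\log_2n$, then every diagonal double Kodaira fibration of type $(b,n)$ satisfies $\sigma(S)\geq\sigma_{b,n}$. Equality holds if and only if its group is $n$-extra-special of order $n^{2b+1}$.
\end{itemize}
\end{theorem}

The value $\sigma_{2,2}=16$ is the one found in \cite{PS22}. Since $\sigma_{2,3}=144$, the surfaces of signature $144$ and fibre genus $325$ constructed in \cite{CP21} have the least possible signature among all diagonal double Kodaira fibrations with branching order $3$.

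\end{document}
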